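# When Every CP-Semigroup Is Spatial: Christensen-Evans Generators and Property (T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the factors with separable predual on which every normal CP-semigroup is spatial. They are the matrix algebras and those II₁ factors with property (T) that do not embed into a proper corner of themselves. On these factors every generator, bounded or not, has Christensen-Evans form with affiliated coefficients. We also show that, for von Neumann correspondences, a faithful subsystem of a type I product system is type I.

## 1 Introduction

The generator of a uniformly continuous normal CP-semigroup on a von Neumann algebra $\mathcal B$ is the sum of a completely positive map and a map $b\mapsto\beta^*b+b\beta$. This is the theorem of Christensen and Evans [CE79], which extends Lindblad's [Lin76]. One consequence makes sense for unbounded generators as well: there is a continuous semigroup $c$ in $\mathcal B$ such that every $T_t-c_t^*\bullet c_t$ is completely positive. Following Arveson [Arv97], such a CP-semigroup $T$ is called *spatial*.

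Bhat, Liebscher, and Skeide [BLS10] proved that on a unital $C^*$-algebra spatiality is equivalent to having a bounded Christensen-Evans generator. On a von Neumann algebra $c$ need only be strongly continuous, and spatial semigroups may have unbounded generators. By Skeide [Ske16], they are the semigroups whose product system is spatial. Powers' $E_0$-semigroup [Pow87] and the Markov semigroup of Brownian motion show that spatiality can fail. This leaves the question on which algebras the conclusion of Christensen and Evans survives without any boundedness hypothesis.

We answer this question for factors. Call a factor *incompressible* if all its nonzero normal endomorphisms are unital. Our main result is Theorem 4.6:

> *Every CP-semigroup on a factor with separable predual is spatial if and only if the factor is incompressible and has property (T).*

The semigroups need not be symmetric, unital, or trace preserving, and nothing is assumed about the domains of their generators.

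Two results on individual semigroups go with it. On any finite factor, a CP-semigroup is spatial if and only if its generator has Christensen-Evans form in the algebra of affiliated operators (Theorem 4.2). On an incompressible factor, this happens if and only if $T_t(b)\to b$ in $L^2$ uniformly on the unit ball, however slowly (Theorem 4.4). The second statement is the core of the paper. It fails on every compressible II₁ factor (Theorem 3.3), including some with property (T).

Section 2 fixes definitions and quoted facts. Section 3 constructs nonspatial semigroups, and Section 4 proves the positive results. Earlier work and examples are discussed in Section 5, where we also answer the question in [BLS10] about subsystems in the von Neumann case.

## 2 Preliminaries

Until Section 5, $\mathcal B$ is a factor with separable predual. Inner products are linear in the second variable.

**2.1 Definition.** A ***CP-semigroup*** is a semigroup $T=(T_t)_{t\ge0}$ of normal completely positive contractions on $\mathcal B$, with $T_0=\mathrm{id}$, that is pointwise $\sigma$-weakly continuous. It is a ***Markov semigroup*** if $T_t(\mathbf 1)=\mathbf 1$. It is ***spatial*** if there is a strongly continuous semigroup $(c_t)_{t\ge0}$ in $\mathcal B$, with $c_0=\mathbf 1$, such that all maps $T_t-c_t^*\bullet c_t$ are completely positive.

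**2.2 Definition.** $\mathcal B$ is ***compressible*** if there is a normal $*$-homomorphism $\vartheta\colon\mathcal B\to\mathcal B$ with $\vartheta(\mathbf 1)\ne0,\mathbf 1$. Otherwise it is ***incompressible***.

An infinite factor contains a proper isometry, so it is compressible. For the rest of this section $\mathcal B$ is finite, with tracial state $\tau$. We put $H=L^2(\mathcal B,\tau)$, with norm $\|\cdot\|_2$. The unit ball of $\mathcal B$ is closed in $H$, and on it $\|\cdot\|_2$ induces the strong topology. For a linear map $S$ on $\mathcal B$ let
$$\|S\|_{\infty,2}=\sup_{\|b\|\le1}\|S(b)\|_2 .$$

A Markov semigroup is ***symmetric*** if $\tau(aT_t(b))=\tau(T_t(a)b)$. It then extends to a semigroup of self-adjoint contractions on $H$. A strong limit on $H$ of symmetric unital completely positive maps is again such a map, and it is normal because it preserves $\tau$.

The closed densely defined operators affiliated with $\mathcal B$ form a $*$-algebra $\widetilde{\mathcal B}$. Given finitely many $a_i\in\widetilde{\mathcal B}$, there are projections $f$ of trace arbitrarily close to $1$ such that all $a_if$ are bounded.

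**2.3 Definition.** $T$ is ***uniformly $L^2$-continuous*** if $\|T_t-\mathrm{id}\|_{\infty,2}\to0$ as $t\to0$. It is ***Lipschitz on*** a projection $f\in\mathcal B$ if there is $C>0$ such that
$$\|f(T_t(b)-b)f\|\le Ct\|b\|\qquad(b\in\mathcal B,\ t\ge0).\tag{2.1}$$

**2.4 Observation.** A spatial CP-semigroup is uniformly $L^2$-continuous, and it is Lipschitz on projections of trace arbitrarily close to $1$.

Indeed, $D_t=T_t-c_t^*\bullet c_t$ is a completely positive contraction with $D_t(\mathbf 1)\le\mathbf 1-c_t^*c_t$. For $\|b\|\le1$ the Schwarz inequality gives $\|D_t(b)\|_2^2\le\tau(\mathbf 1-c_t^*c_t)$, while $\|c_t^*bc_t-b\|_2\le2\|c_t-\mathbf 1\|_2$. This proves the first claim.

The generator $\beta$ of $c$ belongs to $\widetilde{\mathcal B}$. If $f$ is the spectral projection of $|\beta|$ for a bounded interval, then $\|(c_t-\mathbf 1)f\|\le t\|\beta f\|$. So both $fD_t(b)f$ and $f(c_t^*bc_t-b)f$ have norm at most $2t\|\beta f\|$.

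**2.5 Correspondences and bimodules.** A *correspondence* is a von Neumann correspondence over $\mathcal B$. A *bimodule* is a Hilbert space with commuting normal unital left and right actions of $\mathcal B$.

On every bimodule, $P$ denotes the projection onto the *central* vectors, those with $b\eta=\eta b$ for all $b$. It commutes with bounded bimodule maps. The vector $P\eta$ is the element of least norm in the closed convex hull of the vectors $u\eta u^*$, with $u$ unitary.

A correspondence $E$ and a bimodule $X$ give a bimodule $E\odot X$, with
$$\langle x\odot\eta,x'\odot\eta'\rangle=\langle\eta,\langle x,x'\rangle\eta'\rangle .$$
We identify $E$ with $E\odot\mathbf 1\subset E\odot H$. This is the space of those $\eta$ for which $b\mapsto\eta b$ is $\|\cdot\|_2$-bounded. Its Hilbert norm is $\|x\|_2=\tau(\langle x,x\rangle)^{1/2}$, and
$$\|\langle x,y\rangle\|_2=\|\langle y,x\rangle\|_2\le\|x\|\,\|y\|_2 .$$

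A central vector $w\in E\odot H$ defines a trace on $\mathcal B$. Hence $w\in E$ and $\langle w,w\rangle=\|w\|_2^2\mathbf 1$. Thus the central elements of $E$ form a Hilbert space, and we regard their inner products as numbers.

The von Neumann algebra $\mathscr B^a(E)$ of adjointable operators has a faithful normal semifinite trace with $\operatorname{Tr}(xx^*)=\|x\|_2^2$. The ***dimension*** of $E$ is $\operatorname{Tr}(\mathrm{id}_E)$. If $0<\dim E<1$, then $E\cong p\mathcal B$ as a right module, with $\tau(p)=\dim E$, and the left action is a normal unital $*$-homomorphism $\mathcal B\to p\mathcal Bp$. Consequently, *over an incompressible factor every nonzero correspondence has dimension at least $1$.*

**2.6 The GNS-system.** By Bhat and Skeide [BS00], a CP-semigroup $T$ determines correspondences $E_t$ and elements $\xi_t\in E_t$ such that
$$E_s\odot E_t=E_{s+t},\qquad\xi_s\odot\xi_t=\xi_{s+t},\qquad T_t=\langle\xi_t,\bullet\,\xi_t\rangle .$$
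The identifications are associative, and we write $xy$ for $x\odot y$. Let $K_t$ be the Hilbert space of central elements of $E_t$, and put
$$\gamma(t)=\|\xi_t-P\xi_t\|_2,\qquad c(w)=\langle w,\xi_t\rangle\in\mathcal B\quad(w\in K_t).$$
We shall use four properties.

(a) $K_sK_t\subset K_{s+t}$, and $\langle vv',ww'\rangle=\langle v,w\rangle\langle v',w'\rangle$ and $c(ww')=c(w)c(w')$. This follows from centrality.

(b) If $\|w\|\le1$, then $c(w)$ is a contraction and $T_t-c(w)^*\bullet c(w)$ is completely positive. Indeed, as in [BLS10], this map equals $\langle\xi_t,(\mathrm{id}-ww^*)\bullet\xi_t\rangle$, and $\mathrm{id}-ww^*$ is positive and bilinear.

(c) The image under $c$ of the unit ball of $K_t$ is relatively compact in $H$. Indeed, $c$ is an antilinear Hilbert-Schmidt map, since $\sum_i\|c(w_i)\|_2^2\le\|\xi_t\|_2^2$ for orthonormal $w_i$.

(d) If $\|w\|\le1$, then $c(w)$ lies within $\|\cdot\|_2$-distance $\gamma(t)$ of the scalar $\langle w,P\xi_t\rangle$.

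**2.7 Observation.** For every $b\in\mathcal B$, as $t\to0$,
$$\|b\xi_t-\xi_tb\|_2^2=\tau(T_t(b^*b))-2\operatorname{Re}\tau(b^*T_t(b))+\tau(b^*T_t(\mathbf 1)b)\longrightarrow0 .\tag{2.2}$$
Moreover, $T$ is uniformly $L^2$-continuous if and only if $\gamma(t)\to0$.

Indeed, for unitary $b$ the expression in (2.2) is at most $2\|T_t-\mathrm{id}\|_{\infty,2}$. By averaging, so is $\gamma(t)^2$. Conversely,
$$T_t(b)-T_t(\mathbf 1)b=\langle\xi_t,b\xi_t-\xi_tb\rangle$$
has $L^2$-norm at most $2\gamma(t)\|b\|$, and $\|T_t(\mathbf 1)-\mathbf 1\|_2\to0$.

**2.8 Property (T)** (Connes and Jones [CJ85, Proposition 1], Popa [Pop06, Proposition 4.1]). *Each of the following conditions is equivalent to property (T) for $\mathcal B$.*

1. *If $(\eta_n)$ is a bounded sequence of vectors in bimodules and $\|b\eta_n-\eta_nb\|\to0$ for all $b$, then $\|\eta_n-P\eta_n\|\to0$.*
2. *If $\phi_n$ are normal completely positive maps with $\phi_n(\mathbf 1)\le\mathbf 1$, $\tau\circ\phi_n\le\tau$, and $\|\phi_n(b)-b\|_2\to0$ for all $b$, then $\|\phi_n-\mathrm{id}\|_{\infty,2}\to0$.*

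Matrix algebras satisfy both conditions. By the first condition and Observation 2.7, every CP-semigroup on a factor with property (T) is uniformly $L^2$-continuous.

## 3 The counter examples

The first two examples adapt known constructions. The third is the new obstruction.

**3.1 Example.** *Every infinite factor has a nonspatial Markov semigroup.*

Powers [Pow87] constructed an $E_0$-semigroup $\alpha$ on $\mathscr B(\ell^2)$ that has no strongly continuous semigroup of isometries $v_t$ with $\alpha_t(b)v_t=v_tb$. Consider $T=\mathrm{id}\otimes\alpha$ on $\mathcal B\mathbin{\bar\otimes}\mathscr B(\ell^2)\cong\mathcal B$, and suppose $c$ is as in Definition 2.1.

Since $T_t$ is a unital homomorphism, the Radon-Nikodym theorem for completely positive maps gives $c_t^*bc_t=d_tT_t(b)$, where $d_t=c_t^*c_t$ commutes with the range of $T_t$. Expanding $|bc_t-c_tT_t(b)|^2$ now shows that $bc_t=c_tT_t(b)$.

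Taking $b\in\mathcal B\otimes\mathbf 1$, we find $c_t\in\mathbf 1\otimes\mathscr B(\ell^2)$. So $c_t^*$ intertwines $\alpha_t$, and $c_tc_t^*$ is a positive scalar depending exponentially on $t$. Rescaling $c_t^*$ gives isometries of the excluded kind.

**3.2 Example** (compare Peterson [Pet09]). *Every II₁ factor without property (T) has a symmetric Markov semigroup that is not uniformly $L^2$-continuous, hence not spatial.*

Take $\phi_n$ as in 2.8(2) with $\inf_n\|\phi_n-\mathrm{id}\|_{\infty,2}>0$. If $\phi_n$ is not unital, add to it the completely positive map
$$b\longmapsto\frac{\tau(b-\phi_n(b))}{\tau(\mathbf 1-\phi_n(\mathbf 1))}\,(\mathbf 1-\phi_n(\mathbf 1)),$$
which tends to $0$ in $\|\cdot\|_{\infty,2}$. So we may assume that $\phi_n$ is unital and preserves $\tau$. Its adjoint $\phi_n^\dagger$ on $H$ is then a map of the same kind.

Put $A_n=\mathrm{id}-\frac12(\phi_n+\phi_n^\dagger)$. Then $0\le A_n\le2$ on $H$, and
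$$\|\phi_n(b)-b\|_2^2\le2\langle b,A_nb\rangle\to0 .$$
By the Russo-Dye theorem there are $\varepsilon>0$ and unitaries $u_n$ with $\langle u_n,A_nu_n\rangle\ge\varepsilon$.

Pass to a subsequence such that the form $\sum_nn\langle y,A_ny\rangle$ is finite on a dense subset of $H$. By monotone convergence of forms [Sim78], it is the form of a positive self-adjoint operator $\Delta$, and $\exp(-t\sum_{n\le N}nA_n)\to e^{-t\Delta}$ strongly. So $T_t=e^{-t\Delta}$ is a symmetric Markov semigroup.

From $\Delta\ge nA_n$ we get $n(n+\Delta)^{-1}\le(1+A_n)^{-1}\le1-A_n/3$. Therefore
$$\int_0^\infty ne^{-nt}\|T_t-\mathrm{id}\|_{\infty,2}\,dt\ \ge\ 1-\langle u_n,n(n+\Delta)^{-1}u_n\rangle\ \ge\ \varepsilon/3$$
for all $n$, which excludes uniform $L^2$-continuity.

In the next construction the whole state is stored in a small corner and retrieved almost at once. Each such excursion hardly changes the semigroup, but the excursions occur at an infinite total rate.

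**3.3 Theorem.** *Every compressible II₁ factor has a symmetric Markov semigroup that is uniformly $L^2$-continuous but not spatial.*

*Proof.* Taking powers of a nonunital endomorphism, we obtain endomorphisms $\vartheta$ for which $p=\vartheta(\mathbf 1)\ne0$ has arbitrarily small trace. For such a $\vartheta$ put
$$\Phi(b)=\vartheta^{-1}(\mathbb E(pbp)),$$
where $\mathbb E$ is the trace preserving conditional expectation of $p\mathcal Bp$ onto $\vartheta(\mathcal B)$. Then $\Phi$ is normal, unital and completely positive. It satisfies $\Phi\circ\vartheta=\mathrm{id}$, and its adjoint on $H$ is $\vartheta/\tau(p)$. Define
$$D(b)=\Phi(b)-b+\frac1{\tau(p)}\Bigl(\vartheta(b)-\frac{pb+bp}2\Bigr).$$
This is a bounded Christensen-Evans generator with $D(\mathbf 1)=0$. It is also bounded and self-adjoint on $H$. So every finite positive combination $L$ of such maps generates a symmetric Markov semigroup.

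Fix such an $L$, and let $M$ bound its norms on $\mathcal B$ and on $H$. We compare $L$ with $L'=L+nD$. Put $p^\perp=\mathbf 1-p$ and
$$J(b)=\sum_{k\ge0}\vartheta^k(p^\perp bp^\perp).$$
The summands are supported by the mutually orthogonal projections $\vartheta^k(\mathbf 1)-\vartheta^{k+1}(\mathbf 1)$, so $J$ is a contraction on $\mathcal B$. From $J(b)=p^\perp bp^\perp+\vartheta(J(b))$ we obtain
$$\Phi(J(b))=J(b),\qquad pJ(b)=J(b)p=\vartheta(J(b)),\qquad\|J-\mathrm{id}\|_{\infty,2}\le3\tau(p)^{1/2}.$$

In particular $DJ=0$, so that $L'J-JL=L(J-\mathrm{id})-(J-\mathrm{id})L$. Insert this in
$$e^{tL'}J-Je^{tL}=\int_0^te^{(t-r)L'}(L'J-JL)e^{rL}\,dr .$$
Both semigroups are contractive on $\mathcal B$ and on $H$, and we find
$$\|e^{tL'}-e^{tL}\|_{\infty,2}\le6(1+Mt)\,\tau(p)^{1/2}.\tag{3.1}$$

On the other hand, $p^\perp D(p)p^\perp=p^\perp$. Also $p^\perp L(p)p^\perp\ge0$, because $e^{tL}$ is positive. Since $L'$ is bounded, for all sufficiently small $t>0$ we have
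$$p^\perp e^{tL'}(p)p^\perp\ge(n-1)t\,p^\perp .\tag{3.2}$$

Starting with $L_0=0$, we now define $L_n=L_{n-1}+nD_n$ and $t_n\in(0,1]$ inductively. By (3.1) we can choose $\vartheta_n$, with associated $p_n$ and $D_n$, such that $\tau(p_n)\le1/n$ and
$$\|e^{tL_n}-e^{tL_{n-1}}\|_{\infty,2}\le2^{-n}\min(1,t_1,\dots,t_{n-1})\qquad(t\le n).$$
Then we choose $t_n$ such that (3.2) holds for $L_n$, $p_n$ and $t_n$.

The limit $T_t=\lim_ne^{tL_n}$ exists, and
$$\|T_t-e^{tL_n}\|_{\infty,2}\le2^{-n}t_n\qquad(t\le n).$$
So $T$ is a uniformly $L^2$-continuous symmetric Markov semigroup.

Suppose $T$ were spatial. By Observation 2.4 it satisfies (2.1) for some $f\ne0$. The projection $g_n=f\wedge p_n^\perp$ has trace at least $\tau(f)-1/n$, and $g_np_ng_n=0$. Hence
$$Ct_n\ \ge\ \tau\bigl(g_nT_{t_n}(p_n)g_n\bigr)\ \ge\ (n-1)t_n\bigl(\tau(f)-\tfrac1n\bigr)-t_n .$$
This is false for large $n$. ∎

## 4 Spatial CP-semigroups

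Up to Corollary 4.5, $\mathcal B$ is a finite factor and $T$ is a CP-semigroup on it. We first reduce spatiality to a statement in discrete time.

**4.1 Lemma.** *Let $T$ be uniformly $L^2$-continuous. Suppose there are $t_0,\kappa>0$ and, for every $n\in\mathbb N$, a vector $v_n\in K_{t_0/n}$ with $\|v_n\|\le1$ and $\|c(v_n)^n\|_2\ge\kappa$. Then $T$ is spatial.*

*Proof.* Put $a_n=c(v_n)$. Then $a_n^k=c(v_n^k)$, and $\|a_n^k\|_2\ge\kappa$ for $k\le n$.

Call $z\in\mathbb C$ a *short-time limit* if $a_{n_i}^{k_i}\to z\mathbf 1$ in $H$ for some sequences with $k_i/n_i\to0$. By 2.6(d) and Observation 2.7, every sequence $a_{n_i}^{k_i}$ with $k_i/n_i\to0$ has a subsequence converging to a scalar. The powers of a short-time limit are again short-time limits, so they have modulus at least $\kappa$. Thus every short-time limit has modulus $1$. Consequently, there is $\alpha>0$ such that
$$|\tau(a_n^k)|^2\ge1-\tfrac1{128}\qquad(k\le2\alpha n).$$

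Next we adjust phases. Fix $n$ with $m=\lfloor\alpha n\rfloor\ge1$. By unitary dilation of the contraction $a_n$, there is a probability measure $\mu$ on the circle with $\tau(a_n^k)=\int z^k\,d\mu(z)$ for $k\ge0$. Hence
$$\int\frac1{2m}\sum_{k=1}^{2m}\operatorname{Re}\bigl(\bar z^k\tau(a_n^k)\bigr)\,d\mu(z)=\frac1{2m}\sum_{k=1}^{2m}|\tau(a_n^k)|^2\ge1-\tfrac1{128}.$$
Choose $z$ at which the integrand is at least $1-\frac1{128}$. Replace $v_n$ by $zv_n$, and so $a_n$ by $\bar za_n$.

Put $d(k)=\|a_n^k-\mathbf 1\|_2$. Since $d(k)^2\le2-2\operatorname{Re}\tau(a_n^k)$, the Cauchy-Schwarz inequality gives $\sum_{k=1}^{2m}d(k)\le m/4$. Averaging the inequality $d(k)\le d(k+l)+d(l)$ over $l=1,\dots,m$ yields
$$\|a_n^k-\mathbf 1\|_2\le\tfrac12\qquad(k\le\alpha n).$$
After this adjustment, every short-time limit satisfies $|z^j-1|\le\frac12$ for all $j$, which forces $z=1$. In other words,
$$\lim_{\varepsilon\to0}\ \sup\{\|a_n^k-\mathbf 1\|_2\colon k\le\varepsilon n\}=0.\tag{4.1}$$

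Let $n$ run through the powers of $2$. For a dyadic rational $r\ge0$ and large $n$, the element $a_n^{rn}$ is the image under $c$ of a vector in the unit ball of $K_{rt_0}$. By 2.6(c) and a diagonal argument, along a subsequence all the limits
$$c_{rt_0}=\lim_na_n^{rn}$$
exist in $H$.

These limits are contractions in $\mathcal B$. They form a semigroup, because multiplication is strongly continuous on the unit ball. By 2.6(b), the maps $T_t-c_t^*\bullet c_t$ are completely positive for $t=rt_0$.

Finally, $\|c_{t+h}-c_t\|_2\le\|c_h-\mathbf 1\|_2$, and this tends to $0$ with $h$ by (4.1). So $c$ extends to a strongly continuous semigroup on $\mathbb R_+$. Complete positivity of $T_t-c_t^*\bullet c_t$ extends by continuity. ∎

Let $L$ be the $\sigma$-weak generator of $T$. We say $L$ has ***affiliated Christensen-Evans form*** if there are $\beta\in\widetilde{\mathcal B}$ and a completely positive map $\Psi\colon\mathcal B\to\widetilde{\mathcal B}$ such that
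$$L(b)=\Psi(b)+\beta^*b+b\beta\qquad\text{for every $b$ in the domain of $L$.}$$

**4.2 Theorem.** *For a CP-semigroup $T$ on a finite factor the following are equivalent.*

1. *$T$ is spatial.*
2. *Its generator has affiliated Christensen-Evans form.*
3. *$T$ is Lipschitz on some nonzero projection.*

*Proof.* "1 ⟹ 2." Let $\beta$ be the generator of $c$, and put $r=(\mathbf 1-\beta)^{-1}\in\mathcal B$. The operators $h^{-1}(c_h-\mathbf 1)r$ have norm at most $2$ and converge strongly to $\beta r$ as $h\to0$. Hence the completely positive maps
$$\Psi_h=h^{-1}r^*(T_h-c_h^*\bullet c_h)r$$
satisfy $\|\Psi_h(\mathbf 1)\|\le4$. Let $\Psi_0$ be a pointwise $\sigma$-weak cluster point of $\Psi_h$ as $h\to0$. For $b$ in the domain of $L$ we get
$$r^*L(b)r=\Psi_0(b)+(\beta r)^*br+r^*b\,\beta r .$$
In $\widetilde{\mathcal B}$ the element $r$ has inverse $\mathbf 1-\beta$. So we may take $\Psi=(\mathbf 1-\beta)^*\Psi_0(\bullet)(\mathbf 1-\beta)$.

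"2 ⟹ 3." Choose $f\ne0$ such that $\beta f$ and $\Psi(\mathbf 1)f$ are bounded. By positivity, $f\Psi(\bullet)f$ is a bounded map into $\mathcal B$. Thus $\|fL(b)f\|\le C\|b\|$ on the domain of $L$, for some $C$. Now (2.1) follows from
$$T_t(b)-b=L\Bigl(\int_0^tT_s(b)\,ds\Bigr).$$

"3 ⟹ 1." Shrinking $f$, we may assume that $f=e_{11}$ for matrix units $(e_{ij})_{i,j\le m}$ with $\sum_ie_{ii}=\mathbf 1$. For $h>0$, let $w_h'$ be the element of least norm in the $\|\cdot\|_2$-closed convex hull of the vectors $u\xi_hu^*$, where $u$ runs through the unitaries of $f\mathcal Bf$. It commutes with $f\mathcal Bf$, and $\|w_h'\|_2^2\le1/m$. Therefore
$$w_h=\sum_ie_{i1}w_h'e_{1i}$$
belongs to the unit ball of $K_h$.

The element $c(w_h)f$ lies in the $\|\cdot\|_2$-closed convex hull of the elements
$$\sum_ie_{i1}u\,fT_h(u^*e_{1i})f .$$
By (2.1), each of these differs from $\sum_ie_{i1}uu^*e_{1i}f=f$ by at most $mCh$ in norm. So
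$$\|c(w_h)f-f\|\le mCh.\tag{4.2}$$

It follows that $\|(\xi_h-w_h)f\|_2^2\le2mCh$. Moreover,
$$(\xi_h-w_h)e_{i1}=(\xi_he_{i1}-e_{i1}\xi_h)f+e_{i1}(\xi_h-w_h)f .$$
By (2.2) we conclude that $\gamma(h)\le\|\xi_h-w_h\|_2\to0$. So $T$ is uniformly $L^2$-continuous.

Put $t_0=1/(2mC)$ and $v_n=w_{t_0/n}$. Then (4.2) gives $\|c(v_n)^nf-f\|\le\frac12$. Hence Lemma 4.1 applies with $\kappa=\frac12\|f\|_2$. ∎

The last argument used a linear rate of convergence. Uniform $L^2$-continuity gives no rate at all, as inner automorphism groups with unbounded generators show. The following estimate will replace the rate. It is the only place where dimensions enter.

**4.3 Lemma.** *Suppose every nonzero subcorrespondence of $E$ has dimension at least $\delta>0$. Then, for every bimodule $X$,*
$$\|P(x\odot\eta)\|\le\delta^{-1/2}\|x\|_2\,\|\eta\|\qquad(x\in E,\ \eta\in X).$$

*Proof.* Let $\zeta\in E\odot X$ be a central unit vector. The normal state $\varphi(a)=\langle\zeta,(a\odot\mathrm{id})\zeta\rangle$ on $\mathscr B^a(E)$ has a density $k\ge0$ with respect to $\operatorname{Tr}$.

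For a unitary $u\in\mathcal B$ we have $u\zeta=\zeta u$, and the right action commutes with $a\odot\mathrm{id}$. So $\varphi(u^*au)=\varphi(a)$. By uniqueness of the density, the spectral projections of $k$ commute with the left action of $\mathcal B$.

Let $e$ be the spectral projection of $k$ for $(1/\delta,\infty)$. If $e\ne0$, then $eE$ is a nonzero subcorrespondence of dimension
$$\operatorname{Tr}(e)<\delta\operatorname{Tr}(ke)\le\delta,$$
which is excluded. Thus $k\le1/\delta$, and
$$|\langle\zeta,x\odot\eta\rangle|^2\le\varphi(xx^*)\|\eta\|^2\le\delta^{-1}\|x\|_2^2\,\|\eta\|^2 .\qquad∎$$

**4.4 Theorem.** *Let $T$ be a CP-semigroup on a finite factor. Suppose that, for some $\delta>0$, no $E_t$ with $t\le\delta$ has a nonzero subcorrespondence of dimension less than $\delta$. This is automatic if the factor is incompressible. Then $T$ is spatial if and only if it is uniformly $L^2$-continuous.*

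*Proof.* "⟹." This is Observation 2.4.

"⟸." We construct the vectors required in Lemma 4.1.

*Step 1: a quadratic form that decreases at most linearly in time.* Let $X$ be any bimodule and $\eta\in X$. Since $\eta\mapsto(P\xi_t)\odot\eta$ is a bimodule map, we have
$$P\bigl((P\xi_t)\odot\eta\bigr)=(P\xi_t)\odot P\eta .$$
Lemma 4.3, applied to $\xi_t-P\xi_t$, gives for $t\le\delta$
$$\bigl|\,\|P(\xi_t\odot\eta)\|-\|P\eta\|\,\bigr|\le\bigl(\delta^{-1/2}\gamma(t)+1-\|P\xi_t\|\bigr)\|\eta\|.\tag{4.3}$$
The coefficient on the right does not depend on $X$. It tends to $0$ with $t$, because $\gamma(t)\to0$ and $\|P\xi_t\|^2=\tau(T_t(\mathbf 1))-\gamma(t)^2$.

Fix $s\in(0,\delta]$ such that this coefficient is at most $\frac1{16}$ for $t\le s$. Applying (4.3) to $\xi_r\odot\eta$ shows that $r\mapsto\|P(\xi_r\odot\eta)\|$ is continuous. So on every bimodule we may define the positive quadratic form
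$$q(\eta)=\frac1s\int_0^s\|P(\xi_r\odot\eta)\|^2\,dr .$$
It is preserved by bimodule isometries and is additive over orthogonal sums of bimodules. By (4.3) and the identity $\xi_r\odot\xi_h=\xi_{r+h}$,
$$\bigl|q(\eta)-\|P\eta\|^2\bigr|\le\tfrac18\|\eta\|^2,\qquad q(\xi_h\odot\eta)\ge q(\eta)-\tfrac hs\|\eta\|^2.\tag{4.4}$$

On $H$ the projection $P$ has rank one. So the operator of $q$ on $H$ has a simple largest eigenvalue $\lambda\ge\frac78$, with a unit eigenvector $x$, and it is at most $\frac18$ on $x^\perp$. Put
$$F(y)=\lambda\|y\|^2-q(y)\qquad(y\in H).$$
Then $F\ge0$ and $F(x)=0$.

*Step 2: following one branch.* Let $\varepsilon=10^{-6}$ and $t_0=s\varepsilon^2/4$. Fix $n$ and put $h=t_0/n$. Call a vector $y\in H$ *good* if $y\ne0$ and
$$|\langle x,y\rangle|^2\ge(1-\varepsilon)\|y\|^2 .$$
By Bessel's inequality, two good vectors are never orthogonal. A vector that is not good satisfies $q(y)\le(\lambda-\frac\varepsilon2)\|y\|^2$.

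Write $E_h\odot H=(K_h\otimes H)\oplus X'$. The first summand contains all central vectors, so $P=0$ on $X'$. For $y\in H$ with $\|y\|\le1$, take a Schmidt decomposition of the first component of $\xi_h\odot y$:
$$\xi_h\odot y=\sum_iw^{(i)}\odot y^{(i)}+\eta'.$$
Here $\eta'\in X'$, the $w^{(i)}\in K_h$ are orthonormal, and the vectors $y^{(i)}=c(w^{(i)})y$ are mutually orthogonal.

At most one $y^{(i)}$ is good. Call it $y'$, and put $y'=0$ if there is none. We have
$$q(\xi_h\odot y)=\sum_iq(y^{(i)})+q(\eta'),\qquad\sum_i\|y^{(i)}\|^2+\|\eta'\|^2\le\|y\|^2,$$
and $q(\eta')\le\frac18\|\eta'\|^2\le(\lambda-\frac\varepsilon2)\|\eta'\|^2$. So (4.4) gives
$$q(y)-\tfrac hs\le q(y')+\bigl(\lambda-\tfrac\varepsilon2\bigr)\bigl(\|y\|^2-\|y'\|^2\bigr),$$
that is,
$$F(y')+\tfrac\varepsilon2\bigl(\|y\|^2-\|y'\|^2\bigr)\le F(y)+\tfrac hs.\tag{4.5}$$

Define $x_0=x$ and $x_j=(x_{j-1})'$. Summing (4.5) over $2n$ steps, we find
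$$\tfrac\varepsilon2\bigl(1-\|x_{2n}\|^2\bigr)\le2t_0/s=\varepsilon^2/2 .$$
Hence all of $x_1,\dots,x_{2n}$ are good and have squared norm at least $1-\varepsilon$. In particular, $x_j=c(w_j)x_{j-1}$ for unit vectors $w_j\in K_h$.

Multiplying the $w_j$, and accordingly the $x_j$, by suitable phases, we may assume $\langle x,x_j\rangle\ge1-\varepsilon$. Then
$$\|x_j-x\|\le\sqrt{2\varepsilon}\qquad(0\le j\le2n).$$

*Step 3: making the branch stationary.* For $0\le j\le n$ consider the unit vector
$$W_j=w_{j+n}\cdots w_{j+1}\in K_{t_0}.$$
By 2.6(a) we have $c(W_j)x_j=x_{j+n}$. Hence $\|c(W_j)x-x\|\le2\sqrt{2\varepsilon}$.

Let $U\in K_{t_0}$ be the vector with $\langle W,U\rangle=\langle x,c(W)x\rangle$ for all $W\in K_{t_0}$. Then $\|U\|\le1$ and $\operatorname{Re}\langle W_j,U\rangle\ge1-2\sqrt{2\varepsilon}$. Therefore
$$\|W_j-U\|\le\tfrac1{10},\qquad\text{and so}\qquad|\langle W_0,W_j\rangle|\ge\tfrac45 .$$

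We now evaluate one double product in two ways:
$$\prod_{i=1}^n|\langle w_i^n,W_i\rangle|=\prod_{i=1}^n\prod_{j=1}^n|\langle w_i,w_{i+j}\rangle|=\prod_{j=1}^n|\langle W_0,W_j\rangle|\ge\bigl(\tfrac45\bigr)^n .$$
So $|\langle w_i^n,W_i\rangle|\ge\frac45$ for some $i$. With $v_n=w_i$ we obtain
$$\|c(v_n)^nx\|\ge|\langle v_n^n,U\rangle|\ge\tfrac7{10}.$$

Choose $b\in\mathcal B$ with $\|x-b\|_2\le\frac15$. Then $\|c(v_n)^n\|_2\ge1/(2\|b\|)$. Neither $t_0$ nor $b$ depends on $n$, so Lemma 4.1 shows that $T$ is spatial. ∎

Together with Theorem 3.3 this gives:

**4.5 Corollary.** *A II₁ factor is incompressible if and only if every uniformly $L^2$-continuous CP-semigroup on it is spatial.*

**4.6 Theorem.** *For a factor $\mathcal B$ with separable predual the following are equivalent.*

1. *Every CP-semigroup on $\mathcal B$ is spatial.*
2. *Every Markov semigroup on $\mathcal B$ is spatial.*
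3. *$\mathcal B$ is incompressible, hence finite, and has property (T).*

*If $\mathcal B$ is finite, they are also equivalent to each of the following.*

4. *Every symmetric Markov semigroup on $\mathcal B$ is spatial.*
5. *The generator of every CP-semigroup on $\mathcal B$ has affiliated Christensen-Evans form.*

*Proof.* If $\mathcal B$ is infinite, then 3 fails, and 1 and 2 fail by Example 3.1.

Let $\mathcal B$ be finite. Clearly 1 ⟹ 2 ⟹ 4. Example 3.2 and Theorem 3.3 give 4 ⟹ 3. If 3 holds, then every CP-semigroup is uniformly $L^2$-continuous by 2.8, and so it is spatial by Theorem 4.4. Finally, 1 ⟺ 5 by Theorem 4.2. ∎

## 5 Remarks

**5.1 Remark.** The closest earlier result is due to Peterson [Pet09]. He characterizes property (T) by innerness of closable derivations, under a hypothesis on their domain, such as that it contain a non-$\Gamma$ set. His theorem is an analogue of the characterization of Kazhdan groups by boundedness of conditionally negative definite functions (Delorme, Guichardet, Akemann and Walter [AW81]). Example 3.2 is a construction of this known kind. That property (T) turns pointwise into uniform $L^2$-convergence goes back to [CJ85].

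Derivations correspond to symmetric semigroups, and already for these Theorem 4.6 gives information with no domain hypothesis. Let $\mathcal B$ be incompressible with property (T). Let $\partial$ be a closed derivation such that $T_t=e^{-t\partial^*\partial}$ is a Markov semigroup. By Observation 2.4 there are projections $f$ of trace arbitrarily close to $1$ such that
$$\|\partial b\|^2=\lim_{t\to0}t^{-1}\tau\bigl(b^*(b-T_t(b))\bigr)\le C\|b\|^2\qquad(b\in f\mathcal Bf).$$
So the domain of $\partial$ contains the whole corner $f\mathcal Bf$, and $\partial$ is bounded there.

On $\mathscr B(\ell^2)$, Davies [Dav79] obtained a Lindblad form for unbounded generators in the presence of an invariant pure state. See Holevo [Hol98] and Siemon, Holevo, and Werner [SHW17] for the general problem on that algebra.

**5.2 Remark.** Several of the ideas used above have known models. Averaging over a unitary group, as in Theorem 4.2, is the method of [Lin76] and [CE79]. Cutting the density of an invariant state by a spectral projection, as in Lemma 4.3, is familiar from Popa's intertwining technique.

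The branching in Step 2 of Theorem 4.4 is a discrete version of Diósi's orthogonal jumps [Dio86], and (4.5) is a supermartingale estimate for it. Theorem 3.3 is modelled on Kolmogorov's Markov chain with an instantaneous state [Kol51].

**5.3 Remark.** The two conditions in Theorem 4.6(3) are independent, and they can hold together in infinite dimension.

In the terminology of Popa and Vaes [PV22], a II₁ factor is incompressible when its one-sided fundamental group is contained in $[1,\infty)$. They construct factors without property (T) for which this invariant is $\mathbb N$. Chifan, Ioana, Osin, and Sun [CIOS25] do so with property (T). On the latter factors, therefore, every CP-semigroup is spatial.

For a compressible factor with property (T), let $R$ be the Leavitt algebra of type $(1,2)$ over $\mathbb F_2$. It is a finitely generated infinite simple ring with center $\mathbb F_2$, and $R\cong M_2(R)$. The group $\Gamma=EL_3(R)$ has property (T) by Ershov and Jaikin-Zapirain [EJ10].

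If $N\subset\Gamma$ is normal of finite index, then $\{r\colon e_{12}(r)\in N\}$ is an ideal of finite index, so $N=\Gamma$. Since the center of $\Gamma$ is trivial, all its nontrivial conjugacy classes are infinite. So the group von Neumann algebra $\mathcal B$ of $\Gamma$ is a II₁ factor with property (T).

From $R\times R\subset M_2(R)\cong R$ we get $\Gamma\times\Gamma\subset\Gamma$, hence $\mathcal B\mathbin{\bar\otimes}\mathcal B\subset\mathcal B$. For a nontrivial projection $p$, the map $b\mapsto b\otimes p$ is then a nonunital endomorphism.

**5.4 Remark.** In Theorem 4.2 we do not assert that $\Psi$ is normal, or that $\Psi$ and $\beta$ determine $T$. Nor does Theorem 4.6 assert that GNS-systems are type I. We have not treated algebras with nontrivial center.

**5.5 Remark.** The final section of [BLS10] asks whether, for von Neumann correspondences, a subsystem of a type I system is type I, and it poses the corresponding question for type II. By [BBLS04], type I systems are time ordered, and type II systems have a central unital unit. Some nondegeneracy is needed to exclude the zero subsystem, and we require faithful left actions.

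The answer is then positive, by an argument independent of Section 4. The density condition below holds in time ordered systems. It also holds whenever $\omega^\odot$ is a continuous section of a strongly continuous product system, by continuity of the product.

**5.6 Proposition.** *Let $E^\odot$ be a product system of von Neumann correspondences over an arbitrary von Neumann algebra. Let $\omega^\odot$ be a central unital unit such that $\bigcup_{0<s<t}\omega_sE_{t-s}$ is strongly dense in $E_t$ for all $t>0$. Then every subsystem with faithful left actions has a central unital unit. If $E^\odot$ is time ordered, then every such subsystem is type I.*

*Proof.* Let $p_t$ be the bilinear projections onto the subsystem, so that $p_{s+t}=p_s\odot p_t$. The elements $g_t=\langle\omega_t,p_t\omega_t\rangle$ form a semigroup of positive central contractions. Hence $z=\sup_{t>0}g_t$ is a central projection, and $(\mathbf 1-z)p_s\omega_s=0$ for $s>0$.

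By the density condition, $(\mathbf 1-z)p_t=0$ for $t>0$. By faithfulness, $z=\mathbf 1$. Therefore $g_t=e^{-ta}$ for a positive operator $a$ affiliated with the center. The polar parts
$$\omega'_t=p_t\omega_t\,e^{ta/2}$$
form a central unital unit in the subsystem, and $\langle\omega_t,\omega_t'\rangle=e^{-ta/2}$.

Now let $E^\odot$ be the time ordered system over $F$, with vacuum $\omega^\odot$. Let $z_n$ be the spectral projection of $a$ for $[0,n]$. For $\zeta\in z_nFz_n$, the exponential unit $\xi^\zeta$ with $k$-particle components $\zeta^{\odot k}$ commutes with $z_n$. So
$$\eta_t=\xi^\zeta_tz_n+\omega'_t(\mathbf 1-z_n)$$
is a unit. As $t\to0$,
$$\|\eta_t-\omega'_t\|\le\|\xi_t^\zeta-\omega_t\|+\|(\omega_t-\omega_t')z_n\|\to0 .$$

The subsystem generated by all these units contains $\xi_t^\zeta z_m$ for all $m\ge n$, hence $\xi^\zeta_t$. It thus contains the time ordered system over each $z_nFz_n$, so it is all of $E^\odot$.

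Consequently, the units $p_t\eta_t$ generate the given subsystem. They form a continuous set, because $\|p_t\eta_t-\omega'_t\|\to0$ for each of them. ∎
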